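\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sd}{\operatorname{sd}}

\title{\vspace{-2em}Counting 3-Spheres, Nuclei, and Spines via Sums and Truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Durhuus and Pavelka that five
classes are either all exponentially bounded or all unbounded by any
exponential: nuclei, simplicial $3$-balls, simplicial $3$-spheres,
one-vertex generalized triangulations of the $3$-sphere, and special spines
of the $3$-ball. First, we map simplicial $3$-spheres injectively to
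one-vertex triangulations of less than twice the size, using connected sums
along embedded triangles. This needs neither spines nor Hall's theorem.
Second, we turn any triangulated $3$-sphere into a single nucleus of linear
size by cutting away a neighbourhood of a suitable spanning tree. This
one-page construction replaces the reduction theorem of Collet, Eckmann,
and Younan.
\end{abstract}

\section{Introduction}

By the work of Tutte~\cite{Tutte}, the number of triangulations of the
$2$-sphere grows exponentially with the number of triangles. The analogous
question for the $3$-sphere arose in simplicial quantum
gravity~\cite{ADJ} and was also posed by Gromov~\cite{Gromov}. It remains
open. Durhuus and J\'onsson~\cite{DJ} bounded the number of locally
constructible spheres, but Benedetti and Ziegler~\cite{BZ} showed that not
every $3$-sphere is of this kind.

Another approach is to transfer the question to a more rigid class. Collet,
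Eckmann, and Younan~\cite{CEY} showed that it suffices to count certain
triangulated balls called \emph{nuclei}. Recently, Durhuus and
Pavelka~\cite[Theorem~8]{DP} proved that the problem is the same for five
classes: nuclei, simplicial $3$-balls, simplicial $3$-spheres, one-vertex
generalized triangulations of $S^3$, and special spines of $B^3$.

Their proof has two substantial steps. One is the passage from simplicial to
one-vertex triangulations \cite[Theorem~7]{DP}. It applies Matveev's arch
construction \cite{Matveev}, \cite[Proposition~5.1]{RST} to the dual spine,
at triangles selected by Hall's theorem. The other is the passage to nuclei,
which is quoted from \cite[Theorem~5.17]{CEY}. That result takes most of a
thirty-page paper to prove. Interior vertices are brought to the boundary by
repeated vertex splittings, whose total cost has to be controlled. The ball
is then cut into a tree of nuclei, and the ways of reassembling it are
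counted.

We replace both steps by direct constructions. For the first
(Theorem~\ref{thm:one-vertex}), we merge the vertices in an order that
keeps each triangle embedded until it is used. Every merger is then a
connected sum of two spheres. We obtain the inequality of
\cite[Theorem~7]{DP}, with one term fewer. For the second
(Theorem~\ref{thm:nuclei}), we find a spanning tree of a barycentric
subdivision with no two edges in a common triangle. The complement of a
neighbourhood of this tree, triangulated without new vertices, is already a
nucleus. The two constructions close a single cycle of implications, so the
comparison of one-vertex with simplicial triangulations by barycentric
subdivision \cite{Rivasseau,DP} is no longer a separate step. Apart from
textbook PL topology, we quote only the two one-tetrahedron triangulations
of $S^3$ and, as in \cite{DP}, the classical duality between triangulations
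and spines.

Several ingredients come from earlier work. The folded tetrahedron that we
insert is the one dual to Matveev's arch. The plan of merging vertices one
at a time, and of recognizing the inserted tetrahedra by their folds, is
that of~\cite{DP}. Barchechat~\cite{Barchechat} used connected sums with a
one-tetrahedron sphere, formed in a different way, to produce one-vertex
triangulations. Drilling out a tree to obtain a ball is a classical device,
and encoding a triangulation by a labelled subdivision goes back at least to
Rivasseau~\cite{Rivasseau}. Our contributions are the order of the sums, the
choice of the tree, and the observation that this tree yields a nucleus.

Section~\ref{sec:prelim} fixes terminology and lists the facts we quote.
Section~\ref{sec:counting} gives the two constructions and deduces the
equivalence (Theorem~\ref{thm:main}).

\section{Preliminaries}
\label{sec:prelim}

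\paragraph{Triangulations and nuclei.}
A \emph{generalized triangulation} of $S^3$ is a finite set of tetrahedra
whose two-dimensional faces are paired by affine maps, with quotient space
homeomorphic to $S^3$. Its vertices, edges, and triangles are the images of
those of the tetrahedra. We call a vertex of a tetrahedron or triangle,
taken before the identifications, a \emph{corner}. The triangulation is
\emph{one-vertex} if all corners have the same image. Simplicial
triangulations are a special case.

We write $\sd$ for barycentric subdivision, which multiplies the number of
tetrahedra by $24$. For every generalized triangulation $T$ of $S^3$, the
subdivision $\sd^2T$ is simplicial \cite[Appendix]{Hatcher}, and it is a PL
sphere~\cite{Moise}. In a simplicial $3$-sphere the link of each vertex is a
$2$-sphere, so each vertex lies in at least four tetrahedra. Hence there are
at most as many vertices as tetrahedra.

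\begin{definition}[Nucleus \cite{CEY}]
A simplicial triangulation of $B^3$ is a \emph{nucleus} if it has no
interior vertex, and no interior triangle has two or more boundary edges.
\end{definition}

\paragraph{Three facts from PL topology.}
We use the following standard results.
\begin{compactenum}
\item[(F1)] The closure of the complement of a PL $3$-ball in $S^3$ is a PL
$3$-ball \cite[Corollary~3.13]{RS}.
\item[(F2)] A regular neighbourhood of a tree in $S^3$ is a PL $3$-ball
\cite[Corollary~3.27]{RS}.
\item[(F3)] A finite complex of convex polytopes has a simplicial
subdivision with no new vertices \cite[Proposition~2.9]{RS}.
\end{compactenum}

\paragraph{Special spines.}
A compact $2$-dimensional polyhedron is \emph{special} if the link of each
point is a circle, a theta graph, or the complete graph $K_4$, and the
components of the sets of points of these three types are the open $2$-,
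$1$-, and $0$-cells of a CW decomposition. The $0$-cells are its
\emph{intrinsic vertices}. A \emph{special spine} of $B^3$ is a special
polyhedron onto which $B^3$ collapses. We use the following classical
duality; see \cite[Section~1.1]{Matveev} or \cite[Lemma~2.23]{VMF}.
\begin{compactenum}
\item[(F4)] Taking the dual $2$-skeleton is a bijection from isomorphism
classes of one-vertex generalized triangulations of $S^3$ to homeomorphism
classes of special spines of $B^3$. Tetrahedra correspond to intrinsic
vertices.
\end{compactenum}

\begin{definition}[Exponential size]
Triangulations are counted up to combinatorial isomorphism, and their
\emph{size} is the number of tetrahedra. Special spines are counted up to
homeomorphism, and their size is the number of intrinsic vertices. A class
has \emph{exponential size} if, for some constant $\alpha$, it has at most
$\alpha^t$ members of size $t$ for every $t\ge1$.
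\end{definition}

We denote by $s_t$, $g_t$, and $a_t$ the numbers of simplicial, one-vertex
generalized, and all generalized triangulations of $S^3$ of size $t$. We
denote by $\mathcal N_t$ the set of nuclei of size $t$.

\section{Counting via sums and truncations}
\label{sec:counting}

\subsection{From simplicial spheres to one-vertex triangulations}

Let $T$ and $J$ be generalized triangulations of $S^3$. Choose a triangle
$\tau$ of $T$, a triangle $\rho$ of $J$, and a matching of their corners.
The triangle $\tau$ is the image of two paired faces $\tau^+,\tau^-$, and
$\rho$ is the image of two paired faces $\rho^+,\rho^-$. The \emph{sum}
$T\#J$ is obtained by discarding these two pairings, and pairing $\tau^+$
with $\rho^+$ and $\tau^-$ with $\rho^-$ according to the matching.

\begin{lemma}\label{lem:sum}
If $\tau$ has three distinct vertices, then $T\#J$ is a generalized
triangulation of $S^3$. Its vertices are those of $J$ and those of $T$
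outside $\tau$. Each vertex of $\tau$ becomes the vertex of $J$ at the
matching corner of $\rho$.
\end{lemma}

\begin{proof}
A \emph{pillow} is a $3$-ball whose boundary consists of two triangles
joined along all three edges. A tetrahedron with a pillow attached to one
face is again a tetrahedron, with the free side of the pillow in place of
that face. So inserting a pillow between two paired faces does not change
the quotient space, up to PL homeomorphism. Insert a pillow $P$ at $\tau$ in
$T$, and a pillow $Q$ at $\rho$ in $J$.

Since $\tau$ has distinct vertices, $P$ is embedded. By (F1), the closure
$A$ of its complement is a ball with boundary $\tau^+\cup\tau^-$. This ball
is obtained from the tetrahedra of $T$ by using all pairings except the one
at $\tau$, and identifying $\partial\tau^+$ with $\partial\tau^-$. The last
identification is redundant: the three edges of $\tau$ are distinct, so the
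walk around any of them from $\tau^+$ to $\tau^-$ crosses only other
triangles.

Thus $T\#J$ results from inserting $A$ at $\rho$ in place of $Q$. The
matching gives a homeomorphism $\partial A\to\partial Q$, which extends to
$A\to Q$ by coning. Hence the quotient is still $S^3$. The vertices of $J$
are unaffected, and those of $T$ outside $\tau$ lie in the interior of $A$,
which is embedded.
\end{proof}

For $J$ we use the two triangulations of $S^3$ with one tetrahedron
\cite[Figure~2(4),(5)]{JR}. In both, the tetrahedron $0123$ is \emph{folded}
by the pairing $013\mapsto023$. The other two faces are paired by
\[
012\mapsto312\quad\text{in }J_2,
\qquad\qquad
012\mapsto123\quad\text{in }J_1.
\]
The sphere $J_2$ is the join of the loops $03$ and $12$, and its two
vertices are $0=3$ and $1=2$. The sphere $J_1$ has one vertex. We always
take $\rho=012$. By Lemma~\ref{lem:sum}, a sum with $J_2$ merges any two
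prescribed vertices of $\tau$, and a sum with $J_1$ merges all three. No
other vertices are merged.

\begin{theorem}\label{thm:one-vertex}
For every $t$,
\[
s_t\le\sum_{n=t}^{2t-2}g_n.
\]
\end{theorem}

\begin{proof}
Let $S$ be a simplicial $3$-sphere with $t$ tetrahedra and $v\le t$
vertices. Number the vertices $w_1,\dots,w_v$ so that each $w_i$ with
$i\ge3$ spans a triangle $\tau_i$ with two earlier vertices. To do so, start
with any triangle $\tau_3=w_1w_2w_3$. While an unnumbered vertex remains,
walk towards it from $\tau_3$ through triangles, consecutive ones sharing an
edge. The first triangle met that has an unnumbered vertex has exactly one,
and we number that vertex next.

Now work backwards. For $i=v,v-1,\dots,4$, take the sum with a new copy of
$J_2$ along $\tau_i$, merging $w_i$ into an earlier vertex. When $\tau_i$ is
reached, its pairing is untouched and $w_1,\dots,w_i$ are still distinct, so
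Lemma~\ref{lem:sum} applies. Finally, take the sum with $J_1$ along
$\tau_3$. The result is a one-vertex triangulation $T$ of $S^3$ with
$t+v-2\le2t-2$ tetrahedra.

It remains to show that $T$ determines $S$. The added tetrahedra are those
with two of their own faces paired. Deleting them leaves the tetrahedra of
$S$, with all pairings except those at $\tau_3,\dots,\tau_v$. Fix a vertex
$w$ of $S$. Each $\tau_i$ containing $w$ has one edge in the link of $w$.
List these edges by increasing $i$. Each edge after the first has an
endpoint, namely $w_i$, that lies on no earlier edge. So they form a forest,
and a forest does not disconnect a $2$-sphere. Any two triangles of the link
are therefore joined by a walk that crosses only edges outside the forest.
This means that the remaining pairings identify all corners at $w$. Hence
$T$ determines which corners represent the same vertex of $S$, and this
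determines the simplicial complex $S$.
\end{proof}

\subsection{From generalized triangulations to nuclei}

Removing a neighbourhood of a spanning tree from a $3$-sphere leaves a ball
made of truncated tetrahedra, with all their vertices on the boundary. As
Figure~\ref{fig:truncation} shows, a triangle with two boundary edges
appears where two tree edges lie in a common triangle. We first find a tree
for which this never happens.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\fill[gray!25] (0.75,0)--(2.25,0)--(2.625,0.65)--(1.875,1.95)
  --(1.125,1.95)--(0.375,0.65)--cycle;
\draw (0,0)--(3,0)--(1.5,2.6)--cycle;
\draw[blue,very thick] (0.375,0.65)--(0.75,0) (2.25,0)--(2.625,0.65)
  (1.875,1.95)--(1.125,1.95);
\fill[red] (0,0) circle (2pt) (3,0) circle (2pt) (1.5,2.6) circle (2pt);
\node at (1.5,-0.5) {(a)};
\end{scope}
\begin{scope}[xshift=4.5cm]
\fill[gray!25] (0.375,0.65)--(2.625,0.65)--(1.875,1.95)--(1.125,1.95)--cycle;
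\draw (0,0)--(3,0)--(1.5,2.6)--cycle;
\draw[blue,very thick] (0.375,0.65)--(2.625,0.65) (1.875,1.95)--(1.125,1.95);
\draw[red,very thick] (0,0)--(3,0);
\fill[red] (0,0) circle (2pt) (3,0) circle (2pt) (1.5,2.6) circle (2pt);
\node at (1.5,-0.5) {(b)};
\end{scope}
\begin{scope}[xshift=9cm]
\fill[gray!25] (1.125,0.65)--(2.625,0.65)--(1.875,1.95)--cycle;
\draw (0,0)--(3,0)--(1.5,2.6)--cycle;
\draw[blue,very thick] (2.625,0.65)--(1.125,0.65)--(1.875,1.95);
\draw[red,very thick] (3,0)--(0,0)--(1.5,2.6);
\fill[red] (0,0) circle (2pt) (3,0) circle (2pt) (1.5,2.6) circle (2pt);
\node at (1.5,-0.5) {(c)};
\end{scope}
\end{tikzpicture}
\caption{What remains of a triangle (grey) after truncation along a spanning
tree (red). The boundary edges (blue) are disjoint in (a) and (b).
Lemma~\ref{lem:tree} excludes (c).}
\label{fig:truncation}
\end{figure}

\begin{lemma}\label{lem:tree}
Let $S$ be a simplicial $3$-sphere. The $1$-skeleton of $\sd S$ has a
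spanning tree $F$ such that no triangle of $\sd S$ contains two edges of
$F$.
\end{lemma}

\begin{proof}
The vertices of $\sd S$ are the nonempty faces of $S$, and two of them are
adjacent when one contains the other. Choose a tetrahedron $\sigma$ of $S$
and a vertex $p$ of $\sigma$. Let $\tau$ be the triangle of $\sigma$
opposite $p$. Since $p$ has at least four neighbours in $S$, some edge $e$
at $p$ is not contained in $\sigma$.

Let $G$ be the subgraph induced on the vertices and edges of $S$, and let
$G^*$ be the subgraph induced on its triangles and tetrahedra. Both are
connected. So is $G-p$, since a path through $p$ can be rerouted in the link
of $p$. So is $G^*-\sigma$, since a path through $\sigma$ enters and leaves
by two triangles with a common edge, and can be rerouted around that edge.

Let $F$ consist of a spanning tree of $G-p$, a spanning tree of
$G^*-\sigma$, and the path $e,p,\sigma,\tau$ joining them. The neighbours of
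$p$ in $F$ are $e$ and $\sigma$, and those of $\sigma$ are $p$ and $\tau$.
The neighbours of any other vertex of $F$ are faces of equal dimension. In
each case no neighbour contains another, so no two edges of $F$ lie in a
triangle.
\end{proof}

\begin{theorem}\label{thm:nuclei}
Let $C=495\cdot24^3$. For every $t$,
\[
a_t\le\sum_{m\le Ct}97^{4m}\,|\mathcal N_m|.
\]
\end{theorem}

\begin{proof}
Let $T$ be a generalized triangulation of $S^3$ with $t$ tetrahedra. Put
$K=\sd^3T$, and let $F\subset K$ be the tree given by Lemma~\ref{lem:tree}
for $S=\sd^2T$.

\smallskip
\noindent\emph{The ball.}
Write $x_u$ for the barycentric coordinate of a point $x\in|K|$ at a vertex
$u$ of $K$, and set
\[
h(x)=\max_{uw\in F}\,(x_u+x_w),
\]
where $uw$ runs over the edges of $F$. The function $h$ is piecewise linear,
and $h\le1$ with equality exactly on $F$. Take a subdivision of $K$ on whose
simplices $h$ is affine. Choose $c\in(2/3,1)$ larger than the values of $h$
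at all its vertices outside $F$. Then $\{h\ge c\}$ is a derived, and hence
regular, neighbourhood of $F$. By (F2) and (F1), the set $B=\{h\le c\}$ is a
$3$-ball with boundary $\{h=c\}$.

\smallskip
\noindent\emph{The nucleus.}
Let $\Delta$ be a tetrahedron of $K$. By the choice of $F$, the edges of $F$
in $\Delta$ are pairwise disjoint. Together with the remaining vertices,
they partition the vertices of $\Delta$ into \emph{blocks} of size one or
two. For a block $\beta$, put $x_\beta=\sum_{u\in\beta}x_u$. Every vertex
lies on an edge of $F$, so $h=\max_\beta x_\beta$ on $\Delta$. Thus
$B\cap\Delta$ is the convex polytope cut out of $\Delta$ by the inequalities
$x_\beta\le c$, and
\begin{equation}\label{eq:boundary}
\partial B\cap\Delta=\bigsqcup_\beta\,\{x\in\Delta:x_\beta=c\}.
\end{equation}
These convex polygons are pairwise disjoint because $c>1/2$. Every vertex of
the polytope lies on one of them, for otherwise it would be a vertex of
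$\Delta$, where $h=1$. The polytope has at most $8$ facets, and hence at
most $12$ vertices.

The polytopes $B\cap\Delta$ meet in common faces. By (F3), they can be
subdivided into a simplicial triangulation $N$ of $B$ with no new vertices.
Each polytope contributes at most $\binom{12}{4}=495$ tetrahedra, so $N$ has
$m\le Ct$ tetrahedra. All vertices of $N$ lie on $\partial B$. Suppose that
a triangle of $N$, lying in $\Delta$, has two boundary edges. Their union is
connected, so it lies in a single polygon of~\eqref{eq:boundary}. By
convexity the whole triangle lies in that polygon, and is a boundary
triangle. Hence $N$ is a nucleus.

\smallskip
\noindent\emph{Recovering $T$.}
Number the corners of each tetrahedron of $T$ by $0,1,2,3$. Seen from one
side, a face pairing is then described by a bijection between two
$3$-element subsets of $\{0,1,2,3\}$. There are $96$ such bijections. Each
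tetrahedron $\delta$ of $N$ lies in a unique tetrahedron $\Theta$ of $T$. If
a face of $\delta$ lies in a face of $\Theta$, label it with the bijection
describing the pairing of that face. Otherwise leave it blank. A nucleus
with $m$ tetrahedra has at most $97^{4m}$ labellings.

At the barycentre of a triangle of $K$ we have $h\le2/3<c$. So every
triangle of $K$ contains an interior triangle of $N$. It follows that two
tetrahedra of $N$ lie in the same $\Theta$ exactly when they are joined by a
walk crossing only blank triangles. This recovers the tetrahedra of $T$.
Moreover, every face of every $\Theta$ contains a labelled interior triangle
of $N$. Its label, together with the tetrahedron on its other side, gives
the pairing of that face. So the labelled nucleus determines $T$.
\end{proof}

\subsection{Equivalence of the five counting problems}

\begin{theorem}[Durhuus--Pavelka \cite{DP}]\label{thm:main}
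If one of the following classes has exponential size, then all of them do:
\begin{compactenum}
\item nuclei;
\item simplicial triangulations of $B^3$;
\item simplicial triangulations of $S^3$;
\item one-vertex generalized triangulations of $S^3$;
\item special spines of $B^3$.
\end{compactenum}
\end{theorem}

Write $(i)$ for the statement that the $i$th class has exponential size. We
prove
\[
(1)\Longrightarrow(4)\Longrightarrow(3)\Longrightarrow(2)
\Longrightarrow(1)
\qquad\text{and}\qquad
(4)\Longleftrightarrow(5).
\]
The first two implications are our two constructions. The others are
standard and are treated as in~\cite{DP}.

\begin{proof}
\mbox{}\par
\noindent$(1)\Longrightarrow(4)$: If $|\mathcal N_m|\le\alpha^m$ with
$\alpha\ge1$, then Theorem~\ref{thm:nuclei} gives
$g_t\le a_t\le Ct\,(97^4\alpha)^{Ct}$.

\smallskip
\noindent$(4)\Longrightarrow(3)$: If $g_n\le\alpha^n$ with $\alpha\ge1$,
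then Theorem~\ref{thm:one-vertex} gives $s_t\le t\,\alpha^{2t}$.

\smallskip
\noindent$(3)\Longrightarrow(2)$: Coning off the boundary of a simplicial
ball with $t$ tetrahedra gives a simplicial sphere with $m\le5t$ tetrahedra.
The ball is determined by this sphere and the apex, which is one of at most
$m$ vertices. So there are at most $\sum_{m\le5t}m\,s_m$ such balls.

\smallskip
\noindent$(2)\Longrightarrow(1)$: The first class is contained in the
second.

\smallskip
\noindent$(4)\Longleftrightarrow(5)$: By (F4), these classes have the same
number of members of each size.
\end{proof}

\begin{remark}
Since $g_t\le a_t$ and Theorem~\ref{thm:nuclei} bounds $a_t$, the class of
all generalized triangulations of $S^3$ can be added to the list. We have
not tried to optimize the constants. The argument does not reprove the
decomposition of a ball into a tree of nuclei from~\cite{CEY}; it shows that
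the counting problem does not require it.
\end{remark}

\end{document}
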